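\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defi}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Sharp poset Ramsey bounds for interval orders\\ and series-parallel posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the poset Ramsey number $R(P,Q_n)$ is at most $n+O(n/\log n)$ whenever $P$ is a fixed interval order or a fixed series-parallel poset. The error term has the right order unless $P$ is a disjoint union of chains. This gives a sharp form of a conjecture of Axenovich and Winter for these two classes, and for a larger class containing both. We do not settle the conjecture for all posets. The proof bounds the number of chains in a family with a forbidden induced subposet by coloring an ordered graph with a forbidden interval minor.
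\end{abstract}

\section{Introduction}
Let $Q_N$ be the lattice of subsets of $[N]:=\{1,\ldots,N\}$. We study the least $N$, denoted by $R(P,Q_n)$, for which every red/blue coloring of $Q_N$ contains a blue induced copy of a fixed poset $P$ or a red induced copy of $Q_n$. Logarithms are to base $2$.

We prove the following.

\begin{thm}\label{main}
Let $P$ be an interval order or a series-parallel poset or, more generally, any poset obtained from interval orders and ladders by series and parallel compositions. Then
$$R(P,Q_n)\le n+O\left(\frac n{\log n}\right).$$
If $P$ is not a disjoint union of chains, then $R(P,Q_n)=n+\Theta(n/\log n)$.
\end{thm}

Our starting point is an observation of Gr\'osz, Methuku and Tompkins \cite{GMT}: a coloring with no red $Q_n$ has very many blue chains. We show that a family with no copy of $P$ has few chains. To each chain we attach an ordered graph that records where the family allows us to leave the chain and where we can return to it. A proper coloring of this graph gives a short code for the chain. This leads to our main lemma.

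\begin{lem}\label{interval}
Let $P$ be an interval order on $p$ elements, and suppose that every ordered graph with no $K_{2p}$ interval minor is $c$-colorable. Then a family $\F\subseteq 2^{[N]}$ with no induced copy of $P$ contains at most
$c^{N+L+1}(N+2)^{(2p+1)L^2}$
chains of $L$ sets.
\end{lem}

The hypothesis of the lemma is supplied by the next theorem.

\begin{thm}\label{coloring}
For every $m\ge2$ there is a $c_m$ such that every ordered graph with no $K_m$ interval minor is $c_m$-colorable.
\end{thm}

For interval orders, Theorem \ref{main} follows from these two statements by a short calculation. The other posets need two further lemmas on counting chains.

The remainder of this section gives the definitions and reviews earlier work. Section \ref{sec:interval} contains the proof of Lemma \ref{interval}. Theorem \ref{coloring} is proved in Section \ref{sec:coloring}, by a known method. We finish the proof of Theorem \ref{main} in Section \ref{sec:main}, and discuss the limits of our argument in Section \ref{sec:concluding}.

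\numberwithin{thm}{section}
\subsection{Poset Ramsey numbers}
\begin{defi}
A {\em copy} of a poset $P$ in a family $\F$ consists of distinct sets $Z_a\in\F$, one for each $a\in P$, such that $Z_a\subseteq Z_b$ if and only if $a\le b$. Thus all copies are induced. A family with no copy of $P$ is {\em $P$-free}.
\end{defi}

The numbers $R(P,Q_n)$ were introduced by Axenovich and Walzer. Write $h(P)$ for the height of $P$, and $\dim_2(P)$ for the least $d$ such that $Q_d$ contains a copy of $P$.

\begin{thm}[Axenovich-Walzer \cite{AWal}]
$n+h(P)-1\le R(P,Q_n)\le h(P)n+\dim_2(P)$.
\end{thm}

Lu and Thompson \cite{LT} improved the coefficient of $n$ when $P$ is a Boolean lattice. Gr\'osz, Methuku and Tompkins \cite{GMT} then showed that $R(Q_2,Q_n)\le n+(2+o(1))n/\log n$. An error term of this order turned out to be unavoidable for all but the simplest posets. Here a disjoint union of chains has no relations between different chains.

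\begin{thm}[Axenovich-Winter \cite{AW}]\label{lower}
If $P$ is a disjoint union of chains, then $R(P,Q_n)=n+O(1)$. For every other $P$ and all sufficiently large $n$,
$$R(P,Q_n)\ge n+\frac{n}{15\log n}.$$
\end{thm}

Two conjectures describe the expected behavior in general.

\begin{conj}[Axenovich-Winter \cite{AW}, see also \cite{W3}]\label{conjAW}
For every fixed poset $P$ we have $R(P,Q_n)=n+o(n)$.
\end{conj}

\begin{conj}[Winter \cite{W3}]\label{conjW}
There is a fixed poset $P$ with $R(P,Q_n)=n+\omega(n/\log n)$.
\end{conj}

The upper bound $n+O(n/\log n)$ was proved for the $V$-shaped poset \cite{AW}, complete multipartite posets \cite{W1}, the $N$-shaped poset \cite{AW2} and subdivided diamonds \cite{W3}. It is also stated in \cite{W3} for series-parallel posets of width two. The bound is preserved by parallel composition \cite{Walzer}, and by identifying the greatest element of one poset with the least element of another \cite{W1}. All the posets obtained in this way have order dimension at most two. See \cite{Thesis} for a full account.

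\begin{defi}
An {\em interval order} is a poset whose elements can be represented by real intervals so that $a<b$ exactly when the interval of $a$ lies entirely to the left of the interval of $b$.
The {\em parallel composition} of $P_1$ and $P_2$ is their disjoint union, with no relations between the two parts. In their {\em series composition}, every element of $P_1$ is also placed below every element of $P_2$.
A poset is {\em series-parallel} if it can be built from single points by these two operations.
The {\em $r$-ladder} is the product of a $2$-element chain and an $r$-element chain.
\end{defi}

Equivalently, interval orders are the posets with no copy of two incomparable $2$-element chains \cite{Fishburn}, and series-parallel posets are those with no copy of the $N$-shaped poset \cite{VTL}. Theorem \ref{main} covers all the examples listed above, although with worse constants. It also covers posets of arbitrarily large dimension, since the dimension of interval orders is unbounded \cite{BRT}. For every poset in its scope, it proves Conjecture \ref{conjAW} and shows that the poset is not an example for Conjecture \ref{conjW}.

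\subsection{Chains in $P$-free families}
The following lemma is implicit in \cite{GMT} and is stated explicitly in \cite{AW}.

\begin{lem}[Chain Lemma \cite{GMT,AW}]\label{chain}
Let $Y\subseteq[n+k]$ have $k$ elements, and consider a red/blue coloring of $Q_{n+k}$ with no red copy of $Q_n$. For every ordering $y_1,\ldots,y_k$ of $Y$ there is a blue chain $Z_0\subseteq\cdots\subseteq Z_k$ with $Z_i\cap Y=\{y_1,\ldots,y_i\}$ for all $i$.
\end{lem}

The upper bounds of \cite{GMT,W1,W3} compare the number of orderings of $Y$ with the number of blue chains. We do the same, but we keep only about $n^{1/3}$ sets from each chain. This lets us tolerate an error term that depends on the length of the chain.

\begin{defi}
A {\em chain of length $L$} is a sequence of sets $X_1\subsetneq\cdots\subsetneq X_L$.
A poset $P$ is {\em tame} if there is a $C\ge2$ such that, for all $N,L\ge0$, every $P$-free family $\F\subseteq2^{[N]}$ contains at most $C^N(N+2)^{CL^2}$ chains of length $L$.
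\end{defi}

Lemma \ref{interval} and Theorem \ref{coloring} show that interval orders are tame. In Section \ref{sec:main} we prove the next three statements.

\begin{lem}\label{tame2ramsey}
If $P$ is tame, then $R(P,Q_n)\le n+O(n/\log n)$.
\end{lem}

\begin{lem}\label{compositions}
The series composition and the parallel composition of two tame posets are tame.
\end{lem}

\begin{lem}\label{ladders}
Every ladder is tame.
\end{lem}

\subsection{Forbidden interval minors}
\begin{defi}
An {\em ordered graph} is a graph with a linear order on its vertices. An {\em interval} is a nonempty set of consecutive vertices. A {\em $K_m$ interval minor} is a collection of $m$ disjoint intervals, every two of which are joined by an edge.
\end{defi}

Interval minors of matrices were used by Fox \cite{Fox} in his work on the Marcus-Tardos theorem \cite{MT}. That theorem bounds the average degree when a complete bipartite pattern is excluded. Excluding $K_m$ does not bound the average degree: a complete bipartite graph whose two sides are intervals has no $K_4$ interval minor. This is why we work with the chromatic number. Colorings of ordered graphs with forbidden patterns were studied in \cite{ARU}.

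We do not claim Theorem \ref{coloring} as new. Its proof is a version of the delayed decomposition of Bourneuf and Thomass\'e \cite{BT}, which was applied to complete interval minors in \cite{BCTT}. We include it so that the argument can be checked in full.

\section{Proof of Lemma \ref{interval}}\label{sec:interval}
Let $\F\subseteq2^{[N]}$ be $P$-free. We may assume that $1\le L\le N+1$. Fix a chain $\X=(X_1,\ldots,X_L)$ in $\F$, and put $X_0=\emptyset$ and $X_{L+1}=[N]$. These two sets need not belong to $\F$. For $x\in[N]$, let $\tau(x)$ be the least $t$ with $x\in X_t$.

\begin{defi}
For $1\le s<t\le L+1$, an {\em $(s,t)$-detour} of $\X$ is a set $Z\in\F$ such that
$$X_{s-1}\subseteq Z\subseteq X_t,\qquad X_s\not\subseteq Z,\qquad Z\not\subseteq X_{t-1}.$$
The ordered graph $G_\X$ has vertices $1,\ldots,L+1$. Two vertices $s<t$ are adjacent if, for every $B\subseteq[N]\setminus X_s$ with $|B|\le p$, some $(s,t)$-detour is disjoint from $B$.
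\end{defi}

We first show that $G_\X$ has small chromatic number.

\begin{claim}\label{nominor}
$G_\X$ has no $K_{2p}$ interval minor.
\end{claim}
\begin{proof}
Represent each $a\in P$ by an interval $[\ell(a),r(a)]$ so that the $2p$ endpoints are distinct and form the set $[2p]$. Suppose that $J_1<\cdots<J_{2p}$ is an interval minor. For each $a\in P$ choose an edge $s_at_a$ with $s_a\in J_{\ell(a)}$ and $t_a\in J_{r(a)}$. The $2p$ chosen vertices are distinct, and $b<a$ in $P$ if and only if $t_b<s_a$.

Going through $P$ in increasing order of $s_a$, we choose an $(s_a,t_a)$-detour $Z_a$ and an element $x_a\in Z_a\setminus X_{t_a-1}$. When we reach $a$, the set
$$B=\{x_b\mid s_b<s_a<t_b\}$$
is already defined. It has at most $p$ elements and is disjoint from $X_{s_a}$. Since $s_at_a$ is an edge, we can choose $Z_a$ disjoint from $B$.

Now let $s_b<s_a$. The set $X_{s_b}$ is contained in $Z_a$ but not in $Z_b$, so $Z_a\not\subseteq Z_b$. If $t_b<s_a$, then $Z_b\subseteq X_{t_b}\subseteq X_{s_a-1}\subseteq Z_a$. If $t_b>s_a$, then $x_b\in Z_b\setminus Z_a$. Hence the sets $Z_a$ form a copy of $P$, a contradiction.
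\end{proof}

So we can fix a proper coloring $\chi\colon[L+1]\to[c]$ of $G_\X$. For every nonadjacent pair $s<t$, we also fix a set $B_{st}\subseteq[N]\setminus X_s$ of size at most $p$ that meets every $(s,t)$-detour. Let $B_\X$ be the union of these sets, so that $|B_\X|\le p\binom{L+1}2\le pL^2$. The {\em code} of $\X$ consists of
\begin{enumerate}
\item[(i)] the sizes $|X_1|,\ldots,|X_L|$,
\item[(ii)] the coloring $\chi$,
\item[(iii)] the color $\chi(\tau(x))$ for every $x\in[N]$,
\item[(iv)] the set $B_\X$, together with $\tau(x)$ for every $x\in B_\X$.
\end{enumerate}

\begin{claim}\label{injective}
Different chains of length $L$ in $\F$ have different codes.
\end{claim}
\begin{proof}
Suppose that $\X\ne\X'$ have the same code. We mark the objects belonging to $\X'$ with a prime. Let $s$ be the first index with $X_s\ne X'_s$, and put $Z=X'_s$. Then $X_{s-1}\subseteq Z$, and by (i) neither of $Z$ and $X_s$ contains the other. Let $t$ be the least index with $Z\subseteq X_t$. Then $t>s$, and $Z$ is an $(s,t)$-detour of $\X$.

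Take $x\in Z\setminus X_{t-1}$. We have $\tau(x)=t$. Since $x\in X'_s$ and $x\notin X_{s-1}=X'_{s-1}$, we also have $\tau'(x)=s$. By (iii) and (ii),
$$\chi(t)=\chi'(s)=\chi(s).$$
Thus $s$ and $t$ are not adjacent in $G_\X$, and $Z$ contains some $y\in B_{st}$. As $y\notin X_s$, part (iv) gives $\tau'(y)=\tau(y)>s$. This contradicts $y\in Z=X'_s$.
\end{proof}

There are at most $(N+1)^L$ possibilities for (i), $c^{L+1}$ for (ii) and $c^N$ for (iii). Part (iv) is a list of at most $pL^2$ pairs from $[N]\times[L+1]$, so it has at most $(1+N(L+1))^{pL^2}\le(N+2)^{2pL^2}$ possibilities. Multiplying these bounds and applying Claim \ref{injective} proves the lemma. \qed

\section{Proof of Theorem \ref{coloring}}\label{sec:coloring}
We use induction on $m$. A graph with no $K_2$ interval minor has no edges, so we can take $c_2=1$. Let $m\ge3$, put $c=c_{m-1}$, and let $G$ be an ordered graph with no $K_m$ interval minor.

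Let $I$ be an interval with at least two vertices. Call a vertex of $I$ {\em exposed in $I$} if it has a neighbor outside $I$. We divide $I$ into smaller intervals, called its {\em parts}. If $I$ has no exposed vertex, we cut it arbitrarily into two parts. Otherwise each exposed vertex is a part by itself, and the other parts are the maximal intervals of unexposed vertices.

\begin{claim}\label{parts}
The parts of $I$ can be colored with $2(c+1)^2$ colors so that any two parts joined by an edge have different colors.
\end{claim}
\begin{proof}
We may assume that $I$ has an exposed vertex. Cut $I$ just before every vertex that has a neighbor to the left of $I$, and call the pieces {\em left blocks}. Every left block, except possibly the first, contains such a vertex.

Discard the first left block and contract each of the others to a vertex. The resulting ordered graph has no $K_{m-1}$ interval minor. Indeed, such a minor, together with the interval of all vertices to the left of $I$, would give a $K_m$ interval minor of $G$. By induction, and with one extra color for the first block, we can color the left blocks properly with $c+1$ colors.

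Similarly, cut $I$ just before every vertex that has a neighbor to the right of $I$, and color these {\em right blocks} properly with $c+1$ colors.

Each part lies in one left block and one right block. Give it the colors of these two blocks, and one more bit saying whether it is an exposed vertex. If two parts lie in the same left block and in the same right block, then the earlier one is an exposed vertex and the later one is not, so their bits differ. Any other two parts joined by an edge differ in one of the block colors.
\end{proof}

Starting from $V(G)$, divide intervals into parts until only single vertices remain, and color the parts at every stage as in Claim \ref{parts}. A vertex $v$ lies in a sequence of intervals
$$V(G)=I_0(v)\supsetneq I_1(v)\supsetneq\cdots\supsetneq I_{d(v)}(v)=\{v\}.$$
We assign to $v$ a pair of colors, with coordinates indexed by $0$ and $1$. For each nonnegative $j\in\{d(v)-2,d(v)-1\}$, the coordinate $j\bmod 2$ is the color of $I_{j+1}(v)$ as a part of $I_j(v)$. A coordinate that is not defined by this rule is chosen arbitrarily.

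Let $uv$ be an edge, and let $j$ be the largest index with $I_j(u)=I_j(v)$. Then $v$ has a neighbor outside $I_{j+1}(v)$. So either $I_{j+1}(v)=\{v\}$, or $v$ is exposed in $I_{j+1}(v)$ and $I_{j+2}(v)=\{v\}$. In both cases $j\in\{d(v)-2,d(v)-1\}$, and the same holds for $u$. The parts $I_{j+1}(u)$ and $I_{j+1}(v)$ are joined by an edge, so the pairs assigned to $u$ and $v$ differ in coordinate $j\bmod2$. We can therefore take $c_m=4(c+1)^4$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}
A single point is an interval order. So by Lemma \ref{interval}, Theorem \ref{coloring} and Lemmas \ref{compositions} and \ref{ladders}, every poset in Theorem \ref{main} is tame. The upper bound then follows from Lemma \ref{tame2ramsey}, and the lower bound is Theorem \ref{lower}. It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{tame2ramsey}]
Let $C$ be as in the definition of tameness, and fix $K>3\log C$. Put $L=\lfloor n^{1/3}\rfloor$, let $k=bL$ be the least multiple of $L$ that is at least $Kn/\log n$, and let $N=n+k$. Suppose that a coloring of $Q_N$ has no blue copy of $P$ and no red copy of $Q_n$.

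Fix a set $Y\subseteq[N]$ of size $k$. For each ordering of $Y$, take the chain given by Lemma \ref{chain} and keep only $Z_b,Z_{2b},\ldots,Z_{Lb}$. The shorter chain determines the partition of the ordering into $L$ consecutive blocks of size $b$. Hence the number of blue chains of length $L$ is at least
$$\frac{k!}{(b!)^L}\ge\frac{L^k}{(k+1)^L}=2^{(K/3+o(1))n}.$$
The inequality holds because the left side is the largest of at most $(k+1)^L$ multinomial coefficients that sum to $L^k$. On the other hand, the blue family is $P$-free, so this number is at most
$$C^N(N+2)^{CL^2}=2^{(\log C+o(1))n}.$$
For large $n$ the two bounds contradict each other. Thus $R(P,Q_n)\le n+k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compositions}]
Let $P_1$ and $P_2$ be tame with a common constant $C$, and let $L\ge1$. For $A\subseteq B$, write $\F[A,B]=\{Z\in\F\mid A\subseteq Z\subseteq B\}$. We can regard this as a family on the ground set $B\setminus A$.

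\medskip
\noindent{\em Series composition.} Suppose that $\F\subseteq2^{[N]}$ has no copy of the series composition, with $P_1$ below $P_2$. Given a chain $X_1\subsetneq\cdots\subsetneq X_L$ in $\F$, let $a$ be the number of indices $i$ for which $\F[\emptyset,X_i]$ is $P_1$-free. These indices are $1,\ldots,a$.

If $a\ge1$, then $X_1,\ldots,X_a$ is a chain in the $P_1$-free family $\F[\emptyset,X_a]$. If $a<L$, then $\F[\emptyset,X_{a+1}]$ contains a copy of $P_1$. The members of $\F$ that strictly contain $X_{a+1}$ therefore form a $P_2$-free family, and this family contains $X_{a+2},\ldots,X_L$. We first choose $a$ and whichever of $X_a$ and $X_{a+1}$ exist, and then the two subchains. This shows that the number of chains is at most
$$(L+1)\,4^N\,C^{2N}(N+2)^{CL^2}\le(4C^2)^N(N+2)^{(C+1)L^2}.$$

\medskip
\noindent{\em Parallel composition.} Suppose now that $\F\subseteq2^{[N]}$ has no copy of the parallel composition. Call a pair $A\subseteq B$ {\em full} if $\F[A,B]$ contains both a copy of $P_1$ and a copy of $P_2$. For $x,y\in[N]$, write $x\to y$ if $x\in A$ and $y\notin B$ for some full pair $(A,B)$.

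We never have both $x\to y$ and $y\to x$. Otherwise there would be a copy of $P_1$ whose members contain $x$ but not $y$, and a copy of $P_2$ whose members contain $y$ but not $x$. Together they would form the parallel composition. Let $d(y)$ be the number of $x$ with $x\to y$. This number depends only on $\F$.

Given a chain $X_1\subsetneq\cdots\subsetneq X_L$ in $\F$, put $a_0=1$, and let $a_{j+1}$ be the least $a>a_j$ for which $(X_{a_j},X_a)$ is full. Let $a_m$ be the last index obtained in this way. Put $A_j=X_{a_j}$ for $0\le j\le m$. Also put $A_j=\emptyset$ for $j<0$ and $A_j=[N]$ for $j>m$. We claim that
\begin{equation}\label{degree}
|A_{j-2}|\le d(y)<|A_{j+1}|\qquad\text{for every } y\in A_j\setminus A_{j-1}.
\end{equation}
The left inequality is trivial for $j<2$. For $2\le j\le m+1$ the pair $(A_{j-2},A_{j-1})$ is full, so $x\to y$ for every $x\in A_{j-2}$. The right inequality is trivial for $j\ge m$, since $d(y)<N$. For $j<m$ the pair $(A_j,A_{j+1})$ is full, so $y\to x$ for every $x\notin A_{j+1}$. Hence $x\to y$ is possible only for $x\in A_{j+1}\setminus\{y\}$. This proves \eqref{degree}.

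We now count the chains. There are at most $2^L(N+1)^L$ choices for the indices $a_j$ and the sizes $|A_j|$. Fix them. For $y\in[N]$, let $i$ be the largest index with $|A_i|\le d(y)$. By \eqref{degree}, the index $j$ with $y\in A_j\setminus A_{j-1}$ is $i$, $i+1$ or $i+2$. So there are at most $3^N$ choices for the sets $A_j$.

Next put $a_{m+1}=L+1$, and for $0\le j\le m$ let $B_j=X_{a_{j+1}-1}$ and $L_j=a_{j+1}-a_j$. Since $A_j\subseteq B_j\subseteq A_{j+1}$, there are at most $2^N$ choices for the sets $B_j$. The $L_j$ members of the chain from $A_j$ to $B_j$ lie in $\F[A_j,B_j]$. If $L_j>1$, then $(A_j,B_j)$ is not full, so this family is $P_1$-free or $P_2$-free. Whether or not $L_j>1$, this piece of the chain has at most $C^{|B_j\setminus A_j|}(N+2)^{CL_j^2}$ possibilities. The sets $B_j\setminus A_j$ are disjoint and $\sum_j L_j=L$. Altogether the number of chains is at most
$$2^L(N+1)^L\,6^N\,C^N(N+2)^{CL^2}\le(6C)^N(N+2)^{(C+2)L^2}.\qedhere$$
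\end{proof}

\begin{proof}[Proof of Lemma \ref{ladders}]
Let $\F\subseteq2^{[N]}$ have no copy of the $r$-ladder. For $A\subseteq Z$ and $x\in Z\setminus A$, let $\rho(A,Z,x)$ be the largest $j\ge0$ for which $\F$ has members
$$U_1\subseteq\cdots\subseteq U_j\subseteq A\qquad\text{and}\qquad V_1\subseteq\cdots\subseteq V_j\subseteq Z$$
such that $x\in V_i$ and $U_i\subseteq V_i$ for all $i\le j$, and $U_{i+1}\not\subseteq V_i$ for all $i<j$. These conditions imply that $U_i\subseteq V_{i'}$ exactly when $i\le i'$, and that no $V_i$ is contained in any $U_{i'}$. So the $2j$ sets form a copy of the $j$-ladder, and $\rho(A,Z,x)<r$.

Define $X_0$ and $\tau$ as in Section \ref{sec:interval}. We encode a chain of length $L\ge1$ by the sizes of its members, the set $X_L$, and the numbers $\rho(X_{\tau(x)-1},X_{\tau(x)},x)$ for $x\in X_L$. There are at most $(N+1)^L(r+1)^N$ codes, so it is enough to show that the code determines the chain.

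Suppose that $\X\ne\X'$ have the same code. Choose $s$, $Z=X'_s$, $t$ and $x\in Z\setminus X_{t-1}$ as in the proof of Claim \ref{injective}. Then $\tau'(x)=s$ and $\tau(x)=t$. Also $t\le L$, because $Z\subseteq X'_L=X_L$. Take sets $U_i,V_i$ that attain $j=\rho(X_{s-1},Z,x)$, and append $U_{j+1}=X_{t-1}$ and $V_{j+1}=X_t$. Both belong to $\F$, as $1\le s\le t-1<t\le L$. If $j\ge1$, then $U_{j+1}\not\subseteq V_j$, because $X_s\subseteq X_{t-1}$ and $X_s\not\subseteq Z$. The other conditions are immediate. Hence $\rho(X_{t-1},X_t,x)>j$, and the two codes differ at $x$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Our method does not reach all posets, so this paper settles neither Conjecture \ref{conjAW} nor Conjecture \ref{conjW} in full. In the proof of Claim \ref{nominor}, two detours with overlapping intervals are always made incomparable, and this is what confines us to interval orders. To embed an arbitrary poset in this way, we would need a detour that contains some prescribed earlier detours and does not contain the others. Failure to avoid a few elements has a short certificate, namely the set $B_{st}$. We do not know a similar certificate for failure to contain several large sets.

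Nevertheless, we expect the conclusion to hold in general.

\begin{conj}
Every finite poset is tame.
\end{conj}

By Lemma \ref{tame2ramsey}, this would prove Conjecture \ref{conjAW} and disprove Conjecture \ref{conjW}. Posets of dimension two seem a natural next case. We have made no attempt to optimize constants. For an interval order $P$, the constant that our proof gives in Theorem \ref{main} is exponential in $|P|$, because of the bound in Theorem \ref{coloring}.

\begin{thebibliography}{99}
\bibitem{ARU} M. Axenovich, J. Rollin and T. Ueckerdt, Chromatic number of ordered graphs with forbidden ordered subgraphs, {\em Combinatorica} 38 (2018).
\bibitem{AWal} M. Axenovich and S. Walzer, Boolean lattices: Ramsey properties and embeddings, {\em Order} 34 (2017), 287--298.
\bibitem{AW} M. Axenovich and C. Winter, Poset Ramsey numbers: large Boolean lattice versus a fixed poset, {\em Combin. Probab. Comput.} 32 (2023); arXiv:2110.07648.
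\bibitem{AW2} M. Axenovich and C. Winter, Poset Ramsey number $R(P,Q_n)$. II. N-shaped poset, {\em Order} 41 (2024), 401--418.
\bibitem{BRT} K. P. Bogart, I. Rabinovitch and W. T. Trotter, A bound on the dimension of interval orders, {\em J. Combin. Theory Ser. A} 21 (1976).
\bibitem{BCTT} R. Bourneuf, J. Cocquet, C. Tang and S. Thomass\'e, A polynomial-time approximation algorithm for complete interval minors, 2025.
\bibitem{BT} R. Bourneuf and S. Thomass\'e, Bounded twin-width graphs are polynomially $\chi$-bounded, {\em Advances in Combinatorics} (2025).
\bibitem{Fishburn} P. C. Fishburn, Intransitive indifference with unequal indifference intervals, {\em J. Math. Psych.} 7 (1970).
\bibitem{Fox} J. Fox, Stanley-Wilf limits are typically exponential, arXiv:1310.8378.
\bibitem{GMT} D. Gr\'osz, A. Methuku and C. Tompkins, Ramsey numbers of Boolean lattices, {\em Bull. London Math. Soc.} 55 (2023); arXiv:2104.02002.
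\bibitem{LT} L. Lu and J. C. Thompson, Poset Ramsey numbers for Boolean lattices, {\em Order} 39 (2022), 171--185.
\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley-Wilf conjecture, {\em J. Combin. Theory Ser. A} 107 (2004), 153--160.
\bibitem{VTL} J. Valdes, R. E. Tarjan and E. L. Lawler, The recognition of series parallel digraphs, {\em SIAM J. Comput.} 11 (1982).
\bibitem{Walzer} S. Walzer, {\em Ramsey variant of the 2-dimension of posets}, Master's thesis, Karlsruhe Institute of Technology, 2015.
\bibitem{W1} C. Winter, Poset Ramsey number $R(P,Q_n)$. I. Complete multipartite posets, arXiv:2204.03010.
\bibitem{W3} C. Winter, Poset Ramsey number $R(P,Q_n)$. III. Chain compositions and antichains, arXiv:2303.04462.
\bibitem{Thesis} C. Winter, {\em Ramsey numbers for partially ordered sets}, PhD thesis, Karlsruhe Institute of Technology, 2024; arXiv:2409.08819.
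\end{thebibliography}

\end{document}
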